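\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\QCMA}{\mathsf{QCMA}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\new}{\mathrm{new}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator*{\Exp}{\mathbf E}

\title{Permutation Symmetry and the Power of Quantum Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A partial function $f$ on $\Sigma^n$ is \emph{permutation-invariant} if reordering the coordinates preserves its domain and its values. We determine the largest advantage that quantum proofs can have over classical proofs for such functions. Over every finite alphabet, the Merlin--Arthur and quantum Merlin--Arthur query complexities satisfy $\MA(f)=O(\QMA(f)^3\log^8 n)$, and the exponent $3$ is optimal. For algorithms without proofs, the optimal exponent is known to be $2$.

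We also prove a polynomial relation for all partial graph and hypergraph properties in the adjacency matrix model. As a consequence, we characterize the primitive permutation groups that allow a superpolynomial gap between QMA and MA.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Merlin--Arthur query complexity} of a partial function $f$, denoted $\MA(f)$, is the least cost at which a randomized verifier can check an untrusted proof that $f(x)=1$. The cost is the length of the proof plus the number of queries to $x$. Allowing a quantum proof and quantum queries gives the measure $\QMA(f)$. In general, $\QMA(f)$ can be exponentially smaller than $\MA(f)$~\cite{Aar10}. A superpolynomial gap remains even if the verifier of the classical proof may make quantum queries, the model known as $\QCMA$~\cite{BHNZ}.

These separations use highly structured promises. We study problems with a great deal of symmetry. An input is a table $x\colon[n]^d\to\Sigma$, where $\Sigma$ is any finite alphabet and $d$ is a constant. The elements of $[n]$ are called \emph{vertices}. For a permutation $\sigma$ of $[n]$, put $x^\sigma(i_1,\dots,i_d)=x(\sigma i_1,\dots,\sigma i_d)$. A partial function $f$ is \emph{symmetric of arity $d$} if its domain and its values are preserved by all the maps $x\mapsto x^\sigma$. Arity $1$ gives the permutation-invariant functions, such as element distinctness, surjectivity, permutation testing, and approximate counting. Arity $2$ covers all graph properties in the adjacency matrix model, with or without a promise.

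\subsection*{Quantum proofs for symmetric functions}
The effect of symmetry on quantum \emph{algorithms} is well understood. Aaronson and Ambainis~\cite{AA} showed that the randomized and quantum query complexities $R(f)$ and $Q(f)$ are polynomially related when $f$ is invariant under permutations of both the coordinates and the alphabet. Chailloux~\cite{Cha} proved $R(f)=O(Q(f)^3)$ for all permutation-invariant $f$, and Ben-David et al.~\cite{BCG} extended this to hypergraph properties. Recently, Huang, Li, Ye, and Zheng~\cite{HLYZ} obtained $R(f)=O(Q(f)^{2d})$, with the optimal exponent.

For quantum \emph{proofs}, symmetric problems have been treated one at a time. Raz and Shpilka~\cite{RS} settled the AND function. Aaronson~\cite{Aar12} proved an $\Omega(n^{1/6})$ lower bound for permutation testing, which Sherstov and Thaler~\cite{ST} raised to $\Omega(n^{1/4})$ using vanishing-error approximate degree. Approximate counting required a further argument, due to Aaronson, Kothari, Kretschmer, and Thaler~\cite{AKKT}. To our knowledge, no polynomial relation between $\QMA$ and $\MA$ was known for permutation-invariant functions in general. We prove one for every arity.

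\begin{thm}\label{thm:main}
Fix $d\geq1$, and let $f$ be symmetric of arity $d$ on $n\geq2$ vertices. Suppose that $f$ has a QMA query protocol with witness length $m\geq1$ and query cost $q\geq1$. Then for some
\[
\kappa=O(mq(m+q)\log^8n),
\]
$f$ has an MA protocol in which Merlin sends at most $\kappa$ bits and Arthur reads the subtable induced by at most $\kappa$ vertices. In particular,
\[
\MA(f)=O\bigl(\QMA(f)^{3d}\log^{8d}n\bigr).
\]
The implied constants depend only on $d$.
\end{thm}

\noindent
The classical protocol has a canonical form. Merlin names some vertices, Arthur adds uniformly random ones, and the verdict depends only on the induced subtable. As usual in query complexity, Arthur's running time is unrestricted.

Thus $\MA$, $\QCMA$, and $\QMA$ protocols of polylogarithmic cost solve exactly the same symmetric problems. Any classical lower bound $\MA(f)=n^{\Omega(1)}$ for such a problem gives $\QMA(f)=n^{\Omega(1)}$, which explains the qualitative content of the results above in a uniform way. The theorem also applies to property testing. Quantum proofs of proximity are exponentially stronger than classical ones in general~\cite{DGMT}, but Theorem~\ref{thm:main} shows that they are not in the dense graph model. The theorem does not improve the exponent $1/4$ for permutation testing itself.

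\subsection*{A cubic separation}
In view of~\cite{HLYZ}, one might expect Grover's quadratic speedup to be the limit for permutation-invariant functions. For proofs, it is not.

\begin{thm}\label{thm:sep}
For every large integer $t$, there is a permutation-invariant partial function $f$ on $n=t^{12}$ coordinates, over a finite alphabet, with
\[
\QMA(f)=O(t\log t),\qquad \MA(f)=\Omega(t^3).
\]
\end{thm}

\noindent
Hence the relation in Theorem~\ref{thm:main} is tight for $d=1$, up to logarithmic factors.

\subsection*{Other symmetry groups}
A \emph{base} of a permutation group $G$ is a set of points that only the identity fixes pointwise. Let $b(G)$ be the least size of a base. Ben-David et al.~\cite{BCG} showed that $b(G)$ determines which primitive groups allow superpolynomial quantum speedups. Their argument, combined with Theorem~\ref{thm:main}, gives the same dichotomy for proofs.

\begin{cor}\label{cor:groups}
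Fix $\epsilon>0$, and let $G$ be a primitive permutation group on $N\geq2$ coordinates. If $b(G)\geq N^\epsilon$, then every $G$-invariant partial function satisfies $\MA(f)\leq(\QMA(f)+\log 2N)^{O(1)}$. On the other hand, there is always a $G$-invariant $f$ with $\QMA(f)\leq b(G)+\log^{O(1)}N$ and $\MA(f)=N^{\Omega(1)}$.
\end{cor}

\subsection*{Techniques}
The simulations in~\cite{Cha,BCG} replace the permutation $\sigma$ by a random function with small range. This is unsound for proofs, because Merlin can point to two coordinates with the same image. We instead start from the idea of Huang et al.~\cite{HLYZ}, who restrict the database of a compressed oracle to a random sample of vertices. Compressed oracles are due to Zhandry~\cite{Zha}, and versions for permutations appear in~\cite{Ros,Car,CM,FLM}. The analysis in~\cite{HLYZ} gives additive error. But once the witness is eliminated by amplification and guessing, as in~\cite{MW,Aar12,ST}, all the relevant probabilities may be exponentially small. Our proof has three steps that deal with this.

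First, we represent the symmetrized verifier \emph{exactly} by compression gates, and we add a filter that makes it sound on malformed databases. Second, we compare this circuit with its sampled version \emph{multiplicatively}. An upper bound comes from a perturbation series, and a lower bound from analytic continuation in the sampling rate. The result is a test on a random sample that accepts positive inputs with probability $2^{-O(m)}$ and negative inputs with far smaller probability. Third, we show that any such test yields an MA protocol.

Theorem~\ref{thm:sep} uses spiked random matrices. Its main difficulty is that Merlin's message may depend on far more samples than are needed to find the spike.

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm. Hilbert spaces are finite-dimensional, and representations are unitary. For $R\subseteq[n]$, we let $x[R]$ be the restriction of $x$ to $R^d$. Logarithms written $\log$ are to base $2$.

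\subsection{Merlin--Arthur protocols}
A protocol for $f$ must accept some witness with probability at least $2/3$ when $f(x)=1$, and accept every witness with probability at most $1/3$ when $f(x)=0$. A quantum query is an operator $\sum_{c\in[n]^d}\ket c\bra c\otimes O_{x(c)}$, where the $O_a$ are fixed unitaries. This covers inverse and controlled queries.

\begin{fact}\label{fact:amp}
Let $f$ have a QMA protocol with witness length $m\geq1$ and query cost $q$. Let $L\geq10$ be an integer, and put $k=Lm$. Then there are a space $\mathcal W$, a unit vector $\omega\in\mathcal W$, and an operator $M(x)$ on $\mathcal W$ that is a product of $q'=O(q\log L)$ queries and some input-independent contractions, such that
\[
f(x)=1\ \Rightarrow\ \|M(x)^k\omega\|\geq2^{-3m},\qquad
f(x)=0\ \Rightarrow\ \|M(x)\|\leq\tfrac1{10}.
\]
\end{fact}

\begin{proof}
By Marriott and Watrous~\cite{MW}, both errors can be reduced to $1/L$ with $O(q\log L)$ queries and the same witness length. Let $M(x)$ be the acceptance operator of this protocol, extended by zero to improperly initialized workspaces and tensored with the identity on $m$ further qubits. Let $\omega$ maximally entangle these qubits with the witness. If $f(x)=1$, then $\|M(x)^k\omega\|\geq2^{-m/2}(1-1/L)^{Lm}\geq2^{-3m}$.
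\end{proof}

\subsection{Representations of the symmetric group}
Let $V$ be a set of $\nu$ points. The irreducible representations $S^\lambda$ of $\Sym(V)$ are indexed by Young diagrams $\lambda$ with $\nu$ boxes. The \emph{level} of $\lambda$ is $\nu-\lambda_1$. The box in row $i$ and column $j$ has \emph{content} $j-i$. We use the following standard facts~\cite{CST}.

\begin{fact}\label{fact:rep}
\textup{(i)} The sum of all transpositions acts on $S^\lambda$ as the sum of the contents of the boxes of $\lambda$.

\textup{(ii)} Let $R\subseteq V$. Inducing $S^\mu\otimes\mathrm{trivial}$ from $\Sym(R)\times\Sym(V\setminus R)$ gives one copy of $S^\lambda$ for each $\lambda$ obtained from $\mu$ by adding $\nu-|R|$ boxes in distinct columns.

\textup{(iii)} If the level of $\lambda$ exceeds $|R|$, then $\Sym(V\setminus R)$ fixes no nonzero vector of $S^\lambda$. If $\lambda=(\nu-|R|,\mu)$, then the fixed vectors form a copy of $S^\mu$ under $\Sym(R)$.
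\end{fact}

For a representation $X$, let $X_j$ be the sum of its irreducible subspaces of level $j$, and put $X_{\leq D}=X_0\oplus\dots\oplus X_D$. Let $X_R$ be the space of vectors in $X_{|R|}$ fixed by $\Sym(V\setminus R)$, with orthogonal projector $\Pi_R$. Every equivariant operator on $X$ commutes with each $\Pi_R$. The operator $S=\sum_R\Pi_R$ is a positive scalar on each irreducible subspace. We define the \emph{encoding} of $X$ to be the equivariant isometry
\[
J\colon X\to\bigoplus_{R\subseteq V}X_R,\qquad (J\psi)_R=\Pi_RS^{-1/2}\psi,
\]
where the direct sum is external. It maps $X_{\leq D}$ into $\cF_{\leq D}(X)=\bigoplus_{|R|\leq D}X_R$.

\subsection{Local circuits}
A \emph{graded space} is an orthogonal sum $\cF=\bigoplus_R\cF_R$ over sets $R\subseteq[n]$ with $|R|\leq n/2$. One should think of the grade $R$ as the set of vertices that a state is allowed to see. An operator between graded spaces is \emph{local} if it preserves grades and its block at $R$ depends on the input only through $x[R]$.

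A \emph{creation operator} is an input-independent map $G=\sum_{v\in[n]}G_v\colon\cE\to\cF$ with the following properties. The $G_v$ have mutually orthogonal ranges. If $v\in R$, then $G_v$ vanishes on $\cE_R$. If $v\notin R$, then $\sqrt{n-|R|}\,G_v$ maps $\cE_R$ isometrically into $\cF_{R\cup\{v\}}$. Thus $G$ is an isometry, and $\|G_v\|^2\leq2/n$. Its \emph{compression gate} is the unitary
\begin{equation}\label{eq:gate}
C_G=\begin{pmatrix}0&G^*\\ G&I-GG^*\end{pmatrix}\quad\text{on }\cE\oplus\cF.
\end{equation}
A \emph{circuit} of \emph{length} $T$ and \emph{weight} $\alpha$ is a product $\alpha A_TC_TA_{T-1}\cdots C_1A_0$, where the $A_i$ are local contractions and the $C_i$ are compression gates. The spaces and the weight do not depend on the input.

Under composition, lengths add and weights multiply. A sum of two circuits is also a circuit, whose length and weight are the sums of theirs. To see this, split the state into two branches with amplitudes $\sqrt{\alpha_i/(\alpha_1+\alpha_2)}$, run one circuit on each branch, and recombine with the same amplitudes. Note here that $C_G\oplus I$ is again a compression gate. Finally, $G$, $G^*$, $GG^*$, and $I-2GG^*$ are circuits of weight $1$ and length at most $2$. The last of these is a block of $C_G\operatorname{diag}(-I,I)C_G$.

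\section{Classical Simulation of Quantum Proofs}

In this section, we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:groups}. Our starting point is that the encoding $J$ is unique up to local operators.

\begin{prop}\label{prop:unique}
Let $W\colon X_j\to\bigoplus_{|R|=j}\mathcal G_R$ be equivariant, where $\sigma\mathcal G_R=\mathcal G_{\sigma R}$ and $\Sym(V\setminus R)$ acts trivially on $\mathcal G_R$. If the singular values of $W$ lie in $[\beta,1]$, then for all $\psi\in X_j$ and all $R$,
\[
\beta\|(J\psi)_R\|\leq\|(W\psi)_R\|\leq\|(J\psi)_R\|.
\]
\end{prop}

\begin{proof}
Let $W_R$ be the $R$-th component of $W$. The operator $W_R^*W_R$ is supported on $X_R$ and commutes with $\Sym(R)$. By Fact~\ref{fact:rep}(iii) and Schur's lemma, it equals $\Pi_RY$ for a unique equivariant operator $Y$ on $X_j$. Since $W$ is equivariant, $Y$ does not depend on $R$. Summing over $R$ gives $SY=W^*W$. Hence $\|W_R\psi\|=\|(W^*W)^{1/2}(J\psi)_R\|$.
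\end{proof}

\subsection{Marking and filtering}
We work with $V=[n]\setminus B$, where $B$ is a possibly empty set of previously marked vertices. All grades in this subsection are understood to be enlarged by $B$.

A \emph{marked space} is a representation $\cM=\bigoplus\cM(v,R)$ of $\Sym(V)$, summed over pairs with $R\subseteq V$ and $v\in V\setminus R$. We require that $\sigma\cM(v,R)=\cM(\sigma v,\sigma R)$, and that permutations fixing $R\cup\{v\}$ pointwise act trivially on $\cM(v,R)$. This summand has grade $R\cup\{v\}$.

Let $\cE_R$ consist of the vectors in $\bigoplus_{v\notin R}\cM(v,R)$ fixed by $\Sym(V\setminus R)$, and give it grade $R$. All components of such a vector have equal norm. Hence the inclusion $G\colon\cE\to\cM$ is a creation operator. The projector $E=GG^*$ is given by
\begin{equation}\label{eq:E}
(E\Phi)(v,R)=\frac1{\nu-|R|}\sum_{w\in V\setminus R}(v\,w)\,\Phi(w,R),
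\end{equation}
where $(v\,w)$ is a transposition, or the identity if $v=w$.

The next lemma exposes one vertex of a query. It serves the same purpose as the approximate intertwining theorem of Carolan and Majenz~\cite{CM}. We obtain an exact identity by allowing weight slightly above $1$.

\begin{lem}\label{lem:mark}
Let $X=\bigoplus_{v\in V}X^v$ be a representation with $\sigma X^v=X^{\sigma v}$, and let $1\leq\Delta\leq\nu/4$. Let $J'$ be the direct sum of the encodings of the $X^v$ as representations of $\Sym(V\setminus\{v\})$. Then there are input-independent circuits of length $O(1)$ and weight $1+O(\Delta/\nu)$ that map $J\psi$ to $J'\psi$, and $J'\psi$ to $J\psi$, for all $\psi\in X_{\leq\Delta}$.
\end{lem}

\begin{proof}
The representation $X$ is induced from any one $X^v$. By Fact~\ref{fact:rep}(ii), an irreducible summand of $X^v$ of level $j$ contributes one summand of $X$ for each way of adding a box. Call this summand \emph{new} if the box goes in the first row, and \emph{old} otherwise. Its level is $j$ in the first case and $j+1$ in the second. Write $\psi=\psi_\new+\psi_\old$ accordingly, and put $\Phi_\new=J'\psi_\new$ and $\Phi_\old=J'\psi_\old$. These vectors lie in the marked space with summands $\cM(v,R)=(X^v)_R$ for $|R|\leq\Delta$.

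On an old summand of level $j+1$, each component of $EJ'$ is a linear map invariant under $\Sym(V\setminus R)$ for some $|R|=j$. Fact~\ref{fact:rep}(iii) therefore gives
\begin{equation}\label{eq:old}
E\Phi_\old=0.
\end{equation}

Now let $\psi$ lie in a new summand of level $j$, and put $\Phi=J'\psi$. The added box has content $\nu-j-1$. Apply Fact~\ref{fact:rep}(i) to $\Sym(V)$ and to $\Sym(V\setminus\{v\})$, and subtract. This shows that $\sum_{w\neq v}(v\,w)\psi$ and $(\nu-j-1)\psi$ have the same component in $X^v$. Since $J'$ is equivariant,
\[
(\nu-j-1)\Phi(v,R)=\sum_{w\notin R\cup\{v\}}(v\,w)\Phi(w,R)
+\sum_{r\in R}(v\,r)\Phi\bigl(r,(R\setminus\{r\})\cup\{v\}\bigr).
\]
Write the last sum as $(Z\Phi)(v,R)$. The operator $Z$ is local. It has $j$ unitary blocks in each row and column, so $\|Z\|\leq j$. By~\eqref{eq:E}, the identity says that $E\Phi=(I-Z/(\nu-j))\Phi$. Inverting this for each $j$, we obtain a local operator $F$ with
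\begin{equation}\label{eq:new}
\Phi_\new=FE\Phi_\new,\qquad\|F-I\|\leq\frac{\Delta}{\nu-2\Delta}.
\end{equation}

Put $\zeta=G^*\Phi_\new$ and $W\psi=(\zeta,\Phi_\old)\in\cE\oplus\cM$. On each $X_j$, the map $W$ satisfies the hypotheses of Proposition~\ref{prop:unique} with $\beta=1-\Delta/(\nu-\Delta)$. Hence local operators of norm at most $1/\beta$ convert $J\psi$ to $W\psi$ and back. It remains to convert between $W\psi$ and $J'\psi$. By~\eqref{eq:old} and~\eqref{eq:new},
\begin{align*}
(0,J'\psi)&=C_G(\zeta,\Phi_\old)+(0,(F-I)G\zeta),\\
(\zeta,\Phi_\old)&=C_G(0,J'\psi)-(0,(F-I)EJ'\psi).
\end{align*}
Each right-hand side is computed by a circuit of constant length and weight at most $1+\|F-I\|$.
\end{proof}

Sampling errors will push states out of the range of $J$, where the simulation gives no soundness guarantee. The following filter suppresses such states.

\begin{lem}\label{lem:filter}
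Let $X$ be a representation of $\Sym([n])$, and let $1\leq D\leq n/4$. There is an input-independent circuit on $\cF_{\leq D}(X)$, of weight $1$ and length $O(\sqrt D)$, that is the identity on $JX_{\leq D}$ and has norm at most $1/20$ on its orthogonal complement.
\end{lem}

\begin{proof}
Use the marked space $\cM(v,R)=X_{R\cup\{v\}}$ for $|R|<D$. Define a local isometry $A\colon\cF_{\leq D}(X)\to\cM\oplus\cF_{\leq D}(X)$ as follows. It sends $\phi\in X_R$ to each $\cM(r,R\setminus\{r\})$ with amplitude $1/\sqrt{2D}$, and to the second summand with the remaining amplitude. Extend $E$ by zero on the second summand. By~\eqref{eq:E}, on grades of size $j$ we have
\[
A^*EA=\frac{jI+Y}{2D(n-j+1)},\qquad
(Y\phi)_R=\sum_{r\in R,\ w\notin R}(r\,w)\,\phi_{(R\setminus\{r\})\cup\{w\}}.
\]
Also, $A^*EA\leq I/2$, because at most half of the squared norm is sent to $\cM$.

To find the spectrum, we may assume that $X=S^{(n-j,\mu)}$ with $j\geq1$. Then $\bigoplus_{|R|=j}X_R$ is the induced representation of Fact~\ref{fact:rep}(ii). The operator $Y$ is the sum of all transpositions, less those inside $R$ and those outside $R$. On the summand $S^\lambda$, it therefore equals the total content of the added boxes minus $\binom{n-j}2$.

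The range of $J$ is the summand $\lambda=(n-j,\mu)$. There the added boxes occupy columns $1,\dots,n-j$, and $Y=-j$. Any other summand exchanges some of the columns $1,\dots,j$ for columns beyond $n-j$. Each exchange raises the total content by at least $n-2j\geq n/2$. Thus $A^*EA$ vanishes on the range of $J$, and its other eigenvalues lie in $[1/(4D),1/2]$.

Write an eigenvalue as $\sin^2\vartheta$. A product of two reflections is a rotation, so
\[
A^*\bigl((2AA^*-I)(I-2E)\bigr)^rA
\]
acts on the corresponding eigenspace as $\cos2r\vartheta$. The product of these circuits over $r=1,2,4,\dots,2^{h-1}$ is $1$ if $\vartheta=0$, and is otherwise $\sin(2^{h+1}\vartheta)/(2^h\sin2\vartheta)$. In the latter case $\sin2\vartheta\geq1/\sqrt{2D}$. Take the least $h$ with $2^h\geq20\sqrt{2D}$.
\end{proof}

\subsection{From verifiers to circuits}
From now on in this section, $C$ denotes a sufficiently large constant depending only on $d$.

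\begin{thm}\label{thm:circuit}
Let $f$ be symmetric of arity $d$, and let $m,k,q'$ be as in Fact~\ref{fact:amp}. Suppose that $n\geq Ck^2q'^2/m$. Then there are a circuit $Q$ on a graded space $\cF$, of weight $1$ and length $O(q'+\sqrt{kq'})$, and a fixed unit vector $\xi\in\cF_\varnothing$, such that
\begin{equation}\label{eq:Q}
f(x)=1\ \Rightarrow\ \|Q^k\xi\|\geq2^{-4m},\qquad
f(x)=0\ \Rightarrow\ \|Q\|\leq\tfrac14.
\end{equation}
\end{thm}

\begin{proof}
Let $X=\ell^2(\Sym([n]))\otimes\mathcal W$, with the group acting by $\tau\ket\sigma=\ket{\tau\sigma}$. Define
\[
\mathbf M=\sum_\sigma\ket\sigma\bra\sigma\otimes M(x^\sigma),\qquad
\psi_0=\frac1{\sqrt{n!}}\sum_\sigma\ket\sigma\otimes\omega\in X_0.
\]
By the symmetry of $f$, we have $\|\mathbf M^k\psi_0\|\geq2^{-3m}$ on positive inputs and $\|\mathbf M\|\leq1/10$ on negative inputs. Put $D=dq'k$ and $\Delta=2D$. Since $k\geq m$, our assumption gives $\Delta+d\leq n/4$.

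We simulate $\mathbf M$ factor by factor. Its input-independent factors are equivariant. They preserve levels and act on encodings as local contractions.

For the queries, fix for each $c\in[n]^d$ distinct points $i_1(c),\dots,i_d(c)$ that include all entries of $c$. For $s\leq d$, let $X^{v_1\dots v_s}$ be spanned by the basis states whose permutation $\sigma$ and query register $c$ satisfy $\sigma(i_h(c))=v_h$ for all $h\leq s$. This is a representation of $\Sym([n]\setminus\{v_1,\dots,v_s\})$. Apply Lemma~\ref{lem:mark} to $X$, then to all the $X^{v_1}$ in parallel, and so on. Levels do not increase in this process. After $d$ rounds, the state is expressed in the encodings of the spaces $X^{v_1\dots v_d}$.

On $X^{v_1\dots v_d}$, a query to $x^\sigma$ is an equivariant unitary determined by $x[\{v_1,\dots,v_d\}]$. It therefore acts on the encoding as a local operator. We apply it and then undo the $d$ rounds. The query preserves levels in $X^{v_1\dots v_d}$, so it raises the level in $X$ by at most $d$. Starting from $X_{\leq D}$, all $q'$ queries thus stay within $X_{\leq\Delta}$, where Lemma~\ref{lem:mark} is valid.

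Let $Q_1$ be the circuit on $\cF=\cF_{\leq D}(X)$ that applies the filter of Lemma~\ref{lem:filter}, then this simulation, and then the projection onto grades of size at most $D$. It has the required length, and weight $\alpha=\exp(O(q'D/n))$, where $1\leq\alpha\leq2^{m/k}\leq2$. On $JX_{\leq D}$, it acts as $\mathbf M$ followed by projection onto $X_{\leq D}$.

Put $\xi=J\psi_0$. Since $\mathbf M^i\psi_0\in X_{\leq D}$ for $i\leq k$, we have $Q_1^k\xi=J\mathbf M^k\psi_0$. On negative inputs, the filter gives $\|Q_1\|\leq1/10+\alpha/20<1/4$. Hence $Q=Q_1/\alpha$ satisfies~\eqref{eq:Q}.
\end{proof}

\subsection{From circuits to samples}
A \emph{sample test of size $K$} assigns to each input $x$ a function $w\colon[n]^K\to[0,1]$, where $w(u)$ is determined by $u$ and $x[\{u_1,\dots,u_K\}]$. Its \emph{acceptance probability} is $\Exp w(u)$ for uniformly random $u$.

\begin{thm}\label{thm:sample}
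Let $Q$ be a circuit of weight $1$ and length at most $T$ that satisfies~\eqref{eq:Q}, where $T\geq1$ and $k\geq m\geq1$. Suppose that $K=\lceil Ck^2T^2/m\rceil$ is at most $n/16$. Then there is a sample test of size $32K$ whose acceptance probability is at least $2^{-70m}$ on positive inputs and at most $2^{28m-4k}$ on negative inputs.
\end{thm}

\begin{proof}
For $z>0$, let $U\subseteq[n]$ contain each vertex independently with probability $p=1/(1+z^2)$. Define $Q_U$ by restricting all spaces to grades $R\subseteq U$, and replacing each $G$ in~\eqref{eq:gate} by
\[
G_U=p^{-1/2}\sum_{v\in U}G_v.
\]
The statistic $Z=\|Q_U^k\xi\|^2$ is determined by $z$, $U$, and $x[U]$. Put $z_0=\sqrt{n/K}$. We will choose $z\in[z_0/2,z_0]$, so that $K/2\leq pn\leq4K$.

\medskip
\emph{Step 1: a polynomial in $z$.} Attach a qubit to each vertex, with orthonormal states
\[
\ket{\mathrm{in}}=\sqrt p\,\ket0+\sqrt{1-p}\,\ket1,\qquad
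\ket{\mathrm{out}}=\sqrt{1-p}\,\ket0-\sqrt p\,\ket1.
\]
Represent a family of vectors $\phi(U)\in\bigoplus_{R\subseteq U}\cF_R$ by
\[
\sum_U\sqrt{\Pr[U]}\sum_{R\subseteq U}\phi(U)_R\otimes\ket0_R\,\ket{\mathrm{in}}_{U\setminus R}\,\ket{\mathrm{out}}_{[n]\setminus U}.
\]
This vector has squared norm $\Exp\|\phi(U)\|^2$. The constant family $\xi$ becomes $\xi\otimes\ket{0^n}$, and a local operator $A$ becomes $A\otimes I$. Since $p^{-1/2}\bra{\mathrm{in}}=\bra0+z\bra1$, the operators $G_U$ and $G_U^*$ become, respectively,
\begin{align*}
G(z)&=\sum_vG_v\otimes\bigl(\ket0\bra0+z\ket0\bra1\bigr)_v,\\
G'(z)&=\sum_vG_v^*\otimes\bigl(\ket0\bra0+z\ket1\bra0\bigr)_v.
\end{align*}
Substituting these into $Q^k$ and applying the result to $\xi\otimes\ket{0^n}$ gives a vector-valued polynomial $\Psi(z)$. It satisfies
\[
\|\Psi(z)\|^2=\Exp Z\quad(z>0),\qquad\Psi(0)=Q^k\xi\otimes\ket{0^n}.
\]

\medskip
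\emph{Step 2: an upper bound.} Let $\lambda\in\{1/4,1\}$ satisfy $\|Q\|\leq\lambda$. We claim that
\begin{equation}\label{eq:upper}
\|\Psi(z)\|\leq2^{2m}\lambda^k\qquad\text{for all complex }z\text{ with }|z|\leq6z_0.
\end{equation}
Put $\delta^2=74/K\geq2(1+|z|^2)/n$. We have
\[
G(z)-G\otimes I=\sum_vG_v\otimes\bigl((z\ket0-\ket1)\bra1\bigr)_v.
\]
The ranges of the $G_v$ are orthogonal and $\|G_v\|^2\leq2/n$. So this operator has norm at most $\delta\sqrt i$ on states with at most $i$ ones. It creates no ones and removes at most one. Taking adjoints at $\bar z$, we see that $G'(z)-G^*\otimes I$ creates at most one, and has norm at most $\delta\sqrt i$ on states with at most $i-1$ ones.

Each substituted gate is therefore $C_G\otimes I$ plus an error term that adds at most a single one. On states with at most $i-1$ ones, where $i\leq kT$, the error term has norm at most $3\delta\sqrt i+\delta^2i\leq4\delta\sqrt i$.

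Expand $\Psi(z)$ according to the gates at which the error term is used. Only error terms create ones, so $r$ of them contribute a factor of at most $(4\delta)^r\sqrt{r!}$. At least $k-r$ of the $k$ copies of $Q$ contain no error term, and each of these contributes at most $\lambda$. All other factors are contractions. Hence
\[
\|\Psi(z)\|\leq\sum_r\binom{kT}r(4\delta)^r\sqrt{r!}\,\lambda^{k-r}
\leq\lambda^k\sum_r\frac{(16\delta kT)^r}{\sqrt{r!}}
\leq\sqrt2\,\lambda^ke^{(16\delta kT)^2},
\]
where the last step is Cauchy--Schwarz with weights $2^{-r}$. The choice of $K$ now gives~\eqref{eq:upper}.

\medskip
\emph{Step 3: a lower bound.} Let $f(x)=1$, and let $g(z)$ be the coefficient of $\Psi(z)$ along the unit vector $\Psi(0)/\|\Psi(0)\|$. Then $|g(0)|\geq2^{-4m}$, and $|g(z)|\leq2^{2m}$ for $|z|\leq6z_0$.

Consider the map $y\mapsto z_0(6+y+y^{-1})/8$, and put $\varrho=3+\sqrt8$. The map sends the unit circle onto $[z_0/2,z_0]$, the point $-\varrho$ to $0$, and the circle $|y|=\varrho^2$ into the disc $|z|\leq6z_0$. By Hadamard's three-circles theorem,
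\[
2^{-8m}\leq|g(0)|^2\leq2^{2m}\max_{z\in[z_0/2,z_0]}|g(z)|.
\]
Cauchy's estimate gives $|g'|\leq2^{2m}/z_0$ on this interval. It follows that $|g|\geq2^{-11m}$, and hence $\Exp Z\geq2^{-22m}$, on at least a $2^{-13m}$ fraction of the interval.

\medskip
\emph{Step 4: the test.} We have $\|G_U\|^2\leq|U|/(pn)$. A singular value $s$ of $G_U$ contributes the eigenvalues $1$ and $-s^2$ to the sampled gate. Thus $Z\leq\max\{1,|U|/(pn)\}^{2kT}$. With $\tau=4kT/(pn)\leq1$, we obtain
\[
\Exp Z^2\leq1+\Exp e^{\tau(|U|-pn)}\leq1+e^{pn\tau^2}\leq2^{2m}.
\]

Choose $z$ uniformly from $[z_0/2,z_0]$, draw $U$, and accept if $|U|\leq8K$ and $Z\geq2^{-24m}$. On negative inputs, \eqref{eq:upper} and Markov's inequality bound the acceptance probability by $2^{28m-4k}$. On positive inputs, use Step~3, the Paley--Zygmund inequality, and the Chernoff bound $\Pr[|U|>8K]\leq e^{-K}$. They give acceptance probability at least $2^{-13m}(2^{-47m}-e^{-K})\geq2^{-61m}$.

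To run this procedure on $32K$ independent uniform vertices, first draw the size $|U|$. Then take the first $|U|$ distinct vertices, rejecting if there are too few. For $|U|\leq8K\leq n/2$, this succeeds with probability at least $1/2$, and on success the set is uniform. The acceptance probability thus drops by a factor of at most $2$.
\end{proof}

\subsection{From samples to Merlin--Arthur protocols}
Merlin cannot simply supply an accepting sample, because negative inputs may have some too. Instead, Arthur mixes Merlin's sample with fresh ones until almost none of it remains. The analysis uses repeated resampling from a planted distribution, in the spirit of~\cite{MNSZ}.

\begin{prop}\label{prop:ma}
Let $a\geq1$ and $K\geq2$ be integers, and put $r=\lceil\log K\rceil$. Suppose that a sample test of size $K$ accepts positive inputs with probability at least $2^{-a}$, and negative inputs with probability at most $(2n)^{-7ra}$. Then there is an MA protocol in which Merlin names $K$ vertices and Arthur reads the subtable induced by these and $rK$ random vertices.
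\end{prop}

\begin{proof}
Merlin sends $u^0\in[n]^K$, and Arthur draws uniform $y^1,\dots,y^r\in[n]^K$. For $i=1,\dots,r$, let $u^i$ take each coordinate from $u^{i-1}$ or from $y^i$ according to a fair coin. Arthur computes the exact average $Y$ of $w(u^r)$ over all these coins. He accepts if $Y\geq2^{-3ra}$.

For soundness, fix $u^0$ and put $h=3ra+4\leq7ra$. Independently, each coordinate of $u^r$ comes from $u^0$ with probability $2^{-r}\leq1/K$, and is otherwise uniform. At least $h$ coordinates come from $u^0$ with probability at most $1/h!\leq2^{1-h}$. Fixing fewer than $h$ coordinates multiplies the mean of $w$ by at most $n^h$. So $\Exp Y\leq3\cdot2^{-h}$, and Arthur accepts with probability at most $3/16$.

For completeness, draw $u^0$ from the distribution $\mu$ proportional to $w$. Consider the biased process that chooses the coins of round $i$ with probability proportional to $w(u^i)$. Let $\bar w_i$ be the unbiased average of $w(u^i)$ given $u^{i-1}$ and $y^i$.

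Swapping coordinates between two tuples preserves the uniform measure on pairs. A biased round resamples the pair $(u^{i-1},y^i)$ within its orbit under these swaps, in proportion to the value of $w$ on the first tuple. By induction, every $u^i$ therefore has distribution $\mu$. Averaging over orbits also gives
\[
\Exp[1/\bar w_i]\leq1/\Exp w\leq2^a.
\]
The biased coins have density $\prod_iw(u^i)/\bar w_i$ with respect to the fair ones. Since $w\leq1$, for fixed $u^0,y^1,\dots,y^r$ we get
\[
Y\geq\Exp_{\mathrm{biased}}\Bigl[w(u^r)\prod_{i=1}^r\frac{\bar w_i}{w(u^i)}\Bigr]
\geq\Exp_{\mathrm{biased}}\prod_{i=1}^r\bar w_i.
\]
Jensen's inequality now gives $\Exp\log(1/Y)\leq ra$. Merlin sends a tuple $u^0$ for which this bound holds conditionally. As $Y\leq1$, Markov's inequality shows that Arthur accepts with probability at least $2/3$.
\end{proof}

We can now assemble the simulation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
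Apply Fact~\ref{fact:amp} with $L=\lceil C\log^2n\rceil$, so that $k=Lm$ and $q'=O(q\log L)$. Let $T=O(q'+\sqrt{kq'})$, with $T\geq q'$, be the length bound of Theorem~\ref{thm:circuit}. Then
\[
K=\lceil Ck^2T^2/m\rceil=O\bigl(L^2m(q'^2+Lmq')\bigr)=O(mq(m+q)\log^7n).
\]
If $K>n/16$, Arthur reads the entire input. Otherwise, Theorems~\ref{thm:circuit} and~\ref{thm:sample} give a sample test of size $32K\leq2n$. It accepts positive inputs with probability at least $2^{-70m}$ and negative inputs with probability at most $2^{-(4L-28)m}$. By the choice of $L$, Proposition~\ref{prop:ma} applies with $a=70m$. The proof length and the number of vertices are both $O(K\log n)$.
\end{proof}

\subsection{Primitive groups}
Liebeck~\cite{Lie} proved that a primitive group $G$ of degree $N$ either has $b(G)<9\log N$, or satisfies $A_\ell^r\leq G\leq S_\ell\wr S_r$ in the product action on $r$-tuples of $j$-subsets of $[\ell]$. In the second case $N=\binom\ell j^r$, and we may take $j\leq\ell/2$. The following deduction parallels~\cite{BCG}.

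\begin{proof}[Proof of Corollary~\ref{cor:groups}]
We may assume that $N$ is large. If $b(G)\geq N^\epsilon$, the second case of Liebeck's theorem holds. We have $b(G)\leq\log|G|\leq(\ell r)^2$ and $N\geq(\ell/j)^{jr}\geq2^{jr}$. Hence $\ell\geq N^{\epsilon/3}$, and $d=jr$ is at most $4/\epsilon$.

Put $n=\lfloor\ell/2\rfloor$. Embed $\Sym([n])$ in $A_\ell$ by letting it act on two disjoint copies of $[n]$, and then embed it diagonally in $G$. Each coordinate involves at most $d$ elements of $[n]$. For distinct $i_1,\dots,i_d$, let $x'(i_1,\dots,i_d)$ list the input values at the $O(1)$ coordinates that involve no other element of $[n]$. Order this list by transporting a fixed order from the tuple $(1,\dots,d)$, and fill the other entries of $x'$ with a dummy symbol. As a function of $x'$, the function $f$ is symmetric of arity $d$. Queries to $x$ and $x'$ simulate each other at constant cost, so Theorem~\ref{thm:main} applies.

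For the second assertion, take a partial function $F$ on $N$ coordinates with polylogarithmic quantum query complexity and $\MA(F)=N^{\Omega(1)}$, such as Fourier checking~\cite{Aar10}. For $g\in G$ and $y$ in the domain of $F$, let $f$ take the value $F(y)$ on the string $((y_{g(i)},g(i)))_{i\in[N]}$. Reading a base reveals $g$, after which the algorithm for $F$ can be run. Restricting to the identity $g$ gives $\MA(f)\geq\MA(F)$.
\end{proof}

\section{A Matching Lower Bound}

In this section, we prove Theorem~\ref{thm:sep}. Asymptotic notation refers to $t\to\infty$, and we set
\[
n=t^{12},\quad N=t^{60},\quad s=t^{11},\quad\theta=t^{-3/2},\quad c=\lfloor10^{-6}t^3\rfloor,\quad\eta=c\theta^2\leq10^{-6}.
\]

\subsection{The function}
Let $\Sigma$ be a finite $t^{-2}$-net, in operator norm, of the Hermitian contractions on $(\mathbb C^N)^{\otimes t}$. For $x\in\Sigma^n$, put $\bar x=\frac1n\sum_ix_i$. Define $f(x)=1$ if $\|\bar x\|\geq1/(300t)$, and $f(x)=0$ if $\|\bar x\|\leq1/(600t)$. This function is permutation-invariant.

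Two queries implement a unitary that has $\bar x$ as a block. Given such a unitary, singular value discrimination~\cite{GSLW} distinguishes states supported on singular values at least $2\delta$ from states supported on singular values at most $\delta$, with bounded error and $O(1/\delta)$ calls. Merlin sends a top singular vector, which takes $O(t\log N)$ qubits. Hence $\QMA(f)=O(t\log t)$.

We next define the hard inputs. Let $\gamma$ be the standard Gaussian measure on real symmetric $N\times N$ matrices, with respect to the Frobenius inner product. A \emph{null sample} is a matrix $G\sim\gamma$. It satisfies $\|G\|\leq3\sqrt N$ except with probability $e^{-\Omega(N)}$. For $\psi$ on the sphere of radius $\sqrt N$ in $\mathbb R^N$, a \emph{$\psi$-sample} is
\[
B=G+\frac\theta{\sqrt N}\,\psi\psi^{\mathsf T},\qquad G\sim\gamma.
\]
A matrix $B$ stands for a symbol of $\Sigma$ nearest to
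\[
A(B)=\sin\Bigl(\frac{B^{(1)}+\dots+B^{(t)}}{\sqrt{tN}}\Bigr),
\]
where $B^{(j)}$ acts as $B$ on the $j$-th tensor factor. We let the classical verifier see the matrices $B$ themselves, which only helps him. Let $\cP$ be the joint distribution of a uniform $\psi$ and an input $x$ consisting of $n$ independent $\psi$-samples.

\begin{prop}\label{prop:inputs}
An input drawn from $\cP$ is positive with probability $1-o(1)$. An input consisting of at most $t^9$ fixed matrices and otherwise of independent null samples is negative with probability $1-o(1)$.
\end{prop}

\begin{proof}
Put $\phi=\psi/\sqrt N$ and $\zeta(B)=\langle\phi,e^{iB/\sqrt{tN}}\phi\rangle$. Then $\langle\phi^{\otimes t},A(B)\phi^{\otimes t}\rangle=\operatorname{Im}(\zeta(B)^t)$. When $\|G\|\leq3\sqrt N$, we have $\operatorname{Re}\zeta(G)\geq1-9/(2t)$, and Duhamel's formula gives
\[
\zeta(B)=\zeta(G)+it^{-2}\bigl(1+O(t^{-1/2})\bigr).
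\]
The function $\operatorname{Im}\zeta(G)$ is odd and $N^{-1/2}$-Lipschitz. By Gaussian concentration, it is at most $t^{-3}$ in absolute value for all $n$ samples, with probability $1-o(1)$. Then each $\zeta(B)$ has modulus at least $1-5/t$ and argument $(1+o(1))t^{-2}$. So $\operatorname{Im}(\zeta(B)^t)\geq1/(200t)$, which proves the first claim.

For the second, $\Exp A(G)=0$ because $A$ is odd. The matrix Hoeffding inequality~\cite{Tro} shows that, with probability $1-o(1)$, the average of the symbols has norm at most $O(\sqrt{t\log N/n})+t^9/n+t^{-2}=o(1/t)$.
\end{proof}

\subsection{Likelihood ratios}
For a symmetric matrix $\Lambda$, let $\nu_\Lambda$ be the distribution on the sphere with density $\exp(\psi^{\mathsf T}\Lambda\psi-\Phi(\Lambda))$, where $\Phi(\Lambda)$ is the normalizing constant. Under $\cP$, the posterior of $\psi$ given samples $B_1,\dots,B_j$ is $\nu_\Lambda$ with $\Lambda=\theta N^{-1/2}\sum_iB_i$.

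The sphere has Ricci curvature $(N-2)/N$, and the spherical Hessian of $\psi^{\mathsf T}\Lambda\psi$ is at most $4\|\Lambda\|$. For $\|\Lambda\|\leq1/8$, the Bakry--\'Emery criterion~\cite{BGL} therefore holds with curvature $1/3$. Since $\nu_\Lambda$ is centered, it gives
\begin{equation}\label{eq:BE}
\operatorname{Var}_{\nu_\Lambda}F\leq3\Exp_{\nu_\Lambda}\|\nabla F\|^2,\qquad
\Exp_{\nu_\Lambda}e^{\langle v,\psi\rangle}\leq e^{3\|v\|^2/2}.
\end{equation}
Applying the first inequality twice, we get for every symmetric $X$ that
\begin{equation}\label{eq:hess}
\nabla^2\Phi(\Lambda)[X,X]=\operatorname{Var}_{\nu_\Lambda}(\psi^{\mathsf T}X\psi)\leq36\|X\|_F^2\qquad(\|\Lambda\|\leq1/8).
\end{equation}

Let $z=(z_1,\dots,z_c)$ and $Z=\theta N^{-1/2}\sum_iz_i$. If $\psi\sim\nu$ and the $z_i$ are independent $\psi$-samples, then the density of $z$ with respect to $\gamma^c$ is
\[
\rho_\nu(z)=\Exp_{\psi\sim\nu}\exp(\psi^{\mathsf T}Z\psi-\eta N/2).
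\]
Part~(i) of the next lemma is the usual second moment bound for spiked matrices~\cite{MRZ}. Part~(ii) controls the effect of side information about $\psi$. Its failure probability is small enough for a union bound over all query sequences.

\begin{lem}\label{lem:stable}
Let $\|\Lambda\|\leq1/50$ and $z\sim\gamma^c$.

\textup{(i)} $\Exp(\rho_{\nu_\Lambda}(z)-1)^2\leq4\eta$.

\textup{(ii)} If $\int(d\nu/d\nu_\Lambda)^2\,d\nu_\Lambda\leq2^s$, then $\rho_\nu(z)\geq(1-o(1))\rho_{\nu_\Lambda}(z)$ except with probability $2^{-s}$. The $o(1)$ term is uniform in $\Lambda$ and $\nu$.
\end{lem}

\begin{proof}
Write $\rho=\rho_{\nu_\Lambda}$. For independent $\psi,\psi'\sim\nu_\Lambda$, the second bound in~\eqref{eq:BE} gives
\[
\Exp\rho^2=\Exp\exp(\eta\langle\psi,\psi'\rangle^2/N)\leq(1-6\eta)^{-1/2}\leq1+4\eta.
\]
This proves~(i).

For~(ii), let $a$ equal $4^{-s}\,d\nu/d\nu_\Lambda$ where this is at most $1$, and $0$ elsewhere. Write $\nu_\Gamma(a)$ for the mean of $a$ under $\nu_\Gamma$. Markov's inequality gives $\nu_\Lambda(a)=(1-o(1))4^{-s}$. From the definitions,
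\begin{equation}\label{eq:ratio}
\rho_\nu\geq4^s\rho\,\nu_{\Lambda+Z}(a),\qquad\Exp[\rho\,\nu_{\Lambda+Z}(a)]=\nu_\Lambda(a).
\end{equation}

Put $h(\Gamma)=-\ln\nu_\Gamma(a)\geq0$. Let $\|\Gamma\|\leq1/16$ and $\|X\|_F=1/16$. Reweighting $\nu_\Gamma$ by $a$ gives a distribution of relative entropy at most $h(\Gamma)$. The derivative of $-h$ in direction $X$ is the resulting change in the mean of $\psi^{\mathsf T}X\psi$. By the variational formula for relative entropy and~\eqref{eq:hess}, this change is at most $h(\Gamma)+18\|X\|_F^2\leq h(\Gamma)+1$. Hence $\ln(1+h)$ is $16$-Lipschitz in Frobenius norm on the convex set $\|\Gamma\|\leq1/16$. Extend it to a $16$-Lipschitz function on all symmetric matrices.

The matrix $Z$ is distributed as $\sqrt{\eta/N}\,G$. By Gaussian concentration, there is a number $h_0$ such that
\[
1+h(\Lambda+Z)=(1+h_0)\bigl(1\pm O(N^{-1/4})\bigr)
\]
outside an event of probability $e^{-\Omega(\sqrt N)}$, in which we include $\|Z\|>1/100$. By~(i) and Cauchy--Schwarz, this event contributes $e^{-\Omega(\sqrt N)}=o(4^{-s})$ to $\Exp\rho$. The identity in~\eqref{eq:ratio} then forces $h_0=O(s)$. As $sN^{-1/4}=o(1)$, we have $h(\Lambda+Z)=h_0\pm o(1)$ outside the event. The same identity now gives $e^{-h_0}=(1\pm o(1))4^{-s}$. The inequality in~\eqref{eq:ratio} completes the proof.
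\end{proof}

\subsection{Adaptive queries}
We now show that fresh $\psi$-samples look null, even to an algorithm that can query a conditioned input.

\begin{prop}\label{prop:fresh}
Let $\mathcal L$ be an event depending on $x$ with $\cP(\mathcal L)\geq2^{-t^{10}}$, and draw $(\psi,x)$ from $\cP$ conditioned on $\mathcal L$. An algorithm receives matrices $z_1,\dots,z_c$ and makes $c$ adaptive queries to $x$. Its acceptance probabilities on independent $\psi$-samples $z_i$ and on independent null samples $z_i$ differ by at most $2\sqrt\eta+o(1)$.
\end{prop}

\begin{proof}
We may assume that the algorithm is deterministic and never repeats a query. We work in the null experiment, where $z$ is independent of $(\psi,x)$. Let $B_1,\dots,B_c$ be the answers, and let $\nu$ be the posterior of $\psi$ given $\mathcal L$ and these entries of $x$. The likelihood ratio between the algorithm's two views is $\rho_\nu(z)$. So it suffices to bound $\Exp\max\{0,1-\rho_\nu(z)\}$.

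We couple the answers to null samples. For each sequence of distinct positions $i_1,\dots,i_j$, take an optimal quadratic coupling between $\gamma$ and the law of $x_{i_j}$ given $\mathcal L$ and $x_{i_1},\dots,x_{i_{j-1}}$. Use it, with fresh randomness, to draw a matrix $G_{i_1\dots i_j}$. The input and this whole family of matrices are independent of $z$. Let $G_1,\dots,G_c$ be the matrices along the algorithm's actual sequence. Given $z$ and all earlier answers and matrices, $G_j$ has law $\gamma$. Hence $(G_1,\dots,G_c)$ has law $\gamma^c$ and is independent of $z$.

For fixed $z$, the answers have density at most $2^{t^{10}}\rho_{\nu_0}$ with respect to $\gamma^c$. By Lemma~\ref{lem:stable}(i), their relative entropy is $O(t^{10})$. Talagrand's inequality~\cite{Tal} bounds the quadratic transportation cost to $\gamma$ by twice the relative entropy. With the chain rule, it gives $\Exp\sum_j\|B_j-G_j\|_F^2=O(t^{10})$. Put
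\[
\Lambda=\theta N^{-1/2}\sum_jB_j,\qquad\Lambda_0=\theta N^{-1/2}\sum_jG_j.
\]
Then $\Exp\|\Lambda-\Lambda_0\|_F^2=O(t^{10}/N)$.

With probability $1-o(1)$, we thus have $\|\Lambda_0\|\leq1/50$ and $\|\Lambda-\Lambda_0\|_F\leq1/50$. In that case~\eqref{eq:hess} gives
\[
\int(d\nu_\Lambda/d\nu_{\Lambda_0})^2\,d\nu_{\Lambda_0}
=e^{\Phi(2\Lambda-\Lambda_0)+\Phi(\Lambda_0)-2\Phi(\Lambda)}\leq2.
\]
Also, except with probability $2^{-t^{10}}$, the $\cP$-probability of $\mathcal L$ given the answers is at least $2^{-2t^{10}}$. Then $d\nu/d\nu_\Lambda\leq2^{2t^{10}}$. So with probability $1-o(1)$, the pair $(\Lambda_0,\nu)$ satisfies the hypotheses of Lemma~\ref{lem:stable}(ii).

For each fixed sequence of $c$ positions, the corresponding pair is independent of $z$. There are at most $n^c=o(2^s)$ sequences. By a union bound, $\rho_\nu(z)\geq(1-o(1))\rho_{\nu_{\Lambda_0}}(z)$ holds for the actual sequence with probability $1-o(1)$. Finally, $\Lambda_0$ is independent of $z$. Lemma~\ref{lem:stable}(i) therefore gives $\Exp\max\{0,1-\rho_\nu(z)\}\leq2\sqrt\eta+o(1)$.
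\end{proof}

It remains to account for Merlin's message. We do so by freezing the positions that Arthur is likely to query, a form of presampling~\cite{Unr}.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Suppose that $f$ has an MA protocol with witness length $c$ and query cost $c$. By Proposition~\ref{prop:inputs}, some witness is accepted with probability at least $2/3$ on every input in a set $\mathcal A$ with $\cP(\mathcal A)\geq2^{-c-1}$. Fix this witness, draw $(\psi,x)$ from $\cP$ conditioned on $\mathcal A$, and run Arthur $c^2$ times independently.

The joint law of $\psi$, the coins, and the transcripts has relative entropy at most $c+1$ with respect to its law under $\cP$. By the chain rule, some run contributes at most $(c+1)/c^2$, conditioned on $\psi$ and the earlier runs. Let $H$ be the set of positions queried in those earlier runs, so that $|H|\leq c^3\leq t^9$. Under $\cP$, the positions outside $H$ would hold fresh $\psi$-samples. By Pinsker's inequality, Arthur therefore still accepts with probability at least $2/3-o(1)$ if we replace $x$ outside $H$ by fresh $\psi$-samples.

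Condition on the coins of the earlier runs. Then $H$ is a function of $x$ with at most $(n+1)^{t^9}$ values. So with probability $1-o(1)$, the event $\mathcal L$ that $x\in\mathcal A$ and $H$ takes its observed value has $\cP(\mathcal L)\geq2^{-t^{10}}$. Given $\mathcal L$, Arthur's run on the modified input can be simulated with $c$ queries to $x$ and $c$ fresh samples. By Proposition~\ref{prop:fresh}, he accepts with probability at least $2/3-2\sqrt\eta-o(1)>1/2$ even if the samples outside $H$ are null. By Proposition~\ref{prop:inputs}, that input is negative with probability $1-o(1)$. This contradicts soundness, so $\MA(f)>c=\Omega(t^3)$.
\end{proof}

\section{Open Problems}
We do not know whether the exponent $3d$ in Theorem~\ref{thm:main} is optimal for $d\geq2$. The function in Theorem~\ref{thm:sep} has a very large alphabet, and it would be interesting to obtain a cubic gap with an alphabet of polynomial size. Another question is whether the simulation extends to two unentangled quantum proofs. Our argument relies on amplification without increasing the witness length, which is not available there. Finally, the QMA complexity of permutation testing still lies between the $\Omega(n^{1/4})$ bound of~\cite{ST} and $O(n^{1/3})$.

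\end{document}
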